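# Persistence time of SIS infections under arbitrary heterogeneous mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean time $\tau$ for an endemic susceptible-infectious-susceptible (SIS) infection to die out from a population of $N$ individuals in finitely many groups. Clancy found $A=\lim(\ln\tau)/N$ explicitly when the groups differ in infectivity or in susceptibility, but not in both. We characterise $A$ exactly for every irreducible mixing matrix. When both heterogeneities are present we compute the second-order expansion of $A$, and deduce that in general no elementary formula for it exists. We prove that $A\le\ln R_0-1+1/R_0$, the value for a homogeneous population with the same basic reproduction number $R_0$, and we determine all cases of equality. Up to an explicit polynomial factor, the same bound holds on every finite weighted directed network, with no annealed approximation. Finally, we disprove the conjecture that the formula for heterogeneous infectivity extends to Erlang infectious periods.

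**Keywords: Stochastic epidemic models; large deviations; extinction time; contact process; spectral radius**

## 1 Introduction

An infection that is established in a finite population eventually dies out by chance, typically after a time exponential in the population size $N$. If $\tau$ is the mean of this time, the first quantity to determine is the exponent $A=\lim_{N\to\infty}(\ln\tau)/N$. For the homogeneous SIS model with basic reproduction number $R_0>1$, Andersson and Djehiche [1] showed that $A=A_0(R_0)$, where

$$A_0(R)=\ln R-1+1/R .\tag{1}$$

Ball, Britton and Neal [2] showed that this value does not depend on the infectious period distribution.

Clancy [5] considered groups of relative sizes $f_i$, with infectivities $\lambda_i$ and susceptibilities $\mu_i$, each scaled to have mean 1. His main theorem, derived by the Hamiltonian method, states that if all $\mu_i=1$ then

$$A=\max_{D\ge0}\Big\{\sum_i f_i\ln(1+\lambda_iD)-D/R_0\Big\},\tag{2}$$

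and likewise with $\lambda$ and $\mu$ exchanged. In these two cases he deduced that $A\le A_0(R_0)$. He left three questions about $A$ open.

1. What is $A$ when both heterogeneities are present?
2. Is $A\le A_0(R_0)$ still true in that case, as his numerical work suggested?
3. Does (2) hold for heterogeneous infectivity with Erlang infectious periods, as he conjectured?

Prefactors have since been obtained when only one of the two heterogeneities is present [6], and for a class of multitype birth-death processes [3]. With both present, the closest work is that of Hindes and Assaf [11], for $\lambda=\mu$, and of Korngut, Hindes and Assaf [15]. They give approximations for weak or strong heterogeneity, based on assumed forms of the path to extinction.

We address all three questions. For the first two we allow an arbitrary mixing matrix. The main device is a change of variables which exposes a saddle structure in the action, so that one family of variables yields upper bounds for $A$ and a complementary construction yields lower bounds. The proofs do not assume any asymptotic form for the quasi-stationary distribution.

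Section 2 defines the model, and section 3 develops the bounds. Section 4 contains the exact characterisation of $A$ (theorem 1), together with the second-order formula and the obstruction to an elementary one (theorem 2). In section 5 we show that homogeneous mixing maximises $A$ (theorem 3) and prove the corresponding bound for every finite network (theorem 4). Section 6 answers the third question in the negative (theorem 5), and section 7 describes what remains open. Two results on differential equations are proved in the appendix.

## 2 The SIS model with general mixing

A closed population of size $N$ consists of $k$ groups, of sizes $N_i=Nf_i\ge1$. Each group $j$ infective contacts each individual of group $i$ at rate $\beta_{ij}/N\ge0$, and a contacted susceptible becomes infected. Time is scaled so that infectives recover at rate 1.

Products, quotients, inequalities and functions of vectors are taken componentwise. We write

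$$\langle u\rangle=\sum_if_iu_i,\qquad (Bx)_i=\sum_j\beta_{ij}f_jx_j,\qquad (B^*w)_i=\sum_j\beta_{ji}f_jw_j,$$

so that $\langle w\,Bx\rangle=\langle x\,B^*w\rangle$. If $I_i=N_ix_i$ is the number of infectives in group $i$, the transitions are as follows.

| Event | Transition | Rate |
|---|---|---|
| Infection in group $i$ | $I_i\to I_i+1$ | $N_i(1-x_i)(Bx)_i$ |
| Recovery in group $i$ | $I_i\to I_i-1$ | $N_ix_i$ |

The basic reproduction number $R_0$ is the spectral radius of $B$. Two special cases are of particular interest.

* The *separable* model of [5] has $\beta_{ij}=\beta\mu_i\lambda_j$, with $\lambda,\mu>0$ and $\langle\lambda\rangle=\langle\mu\rangle=1$. Here $R_0=\beta\langle\lambda\mu\rangle$.
* Taking $k=N$ gives the SIS model (contact process) on an arbitrary weighted directed network, with $B$ as its matrix of transmission rates.

In limits as $N\to\infty$, we fix $k$ and $(\beta_{ij})$, and let the $f_i$ converge to positive limits, again denoted $f_i$. Except in lemma 2(i) and theorem 4, we assume that $B$ is irreducible and $R_0>1$.

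The process then has a unique quasi-stationary distribution, which charges every non-zero state. Started from it, the extinction time is exponential, and $\tau$ denotes its mean. By [16], the equation $Bx=x/(1-x)$ has exactly one non-zero solution $x^*$ in $[0,1)^k$, and $x^*>0$. We write $w^*$ for the corresponding solution for $B^*$.

## 3 General bounds on persistence time

Put $h=Bx$. The Hamiltonian of the model is

$$H(x,\theta)=\big\langle (1-x)h\,(e^\theta-1)+x(e^{-\theta}-1)\big\rangle,$$

and the equations of motion are $f_i\dot x_i=\partial H/\partial\theta_i$ and $f_i\dot\theta_i=-\partial H/\partial x_i$. For $\theta\le0$ we introduce

$$w=(1-x)(1-e^\theta),\quad g=B^*w,\quad n=x+w,\quad \sigma=\frac xn,\quad a=\frac x{1-n},\quad b=\frac w{1-n}.$$

Then $e^{\theta}=(1-n)/(1-x)=1/(1+b)$ and $1+a+b=1/(1-n)$, and

$$H=\Big\langle\frac{xw}{1-x-w}\Big\rangle-\langle w\,Bx\rangle=\langle w(a-h)\rangle=\langle x(b-g)\rangle.\tag{3}$$

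The equations of motion read $\dot x=h(1-x)e^\theta-xe^{-\theta}$ and $\dot\theta=g-b+h(e^\theta-1)$. In terms of $a$ and $b$ they become

$$\dot a=(1+a)(h-a)-ga,\qquad -\dot b=(1+b)(g-b)-hb.\tag{4}$$

This system has equilibria $(a^*,0)$ and $(0,b^*)$, where $a^*=Bx^*$ and $b^*=B^*w^*$. At both of them $H=0$.

Let $\phi(n)=-\ln(1-n)-n$, so that $A_0(R)=\phi(1-1/R)$. Let $G(n)=\int_0^n\ln(1-y)\,dy$ and $\Psi(\sigma,n)=\sigma G(n)-G(\sigma n)$. Since $n\ln(1-n)-G(n)=-\phi(n)$, in each component

$$\theta\,dx=-\phi(n)\,d\sigma+d\Psi.\tag{5}$$

The function $\Psi$ is continuous on $[0,1]^2$ and vanishes when $\sigma\in\{0,1\}$.

Call $\sigma(\cdot)$ *admissible* if it is a continuous, piecewise $C^1$ map from an open interval to $(0,1)^k$ which tends to $\mathbf 1$ at the left end and to $\mathbf 0$ at the right end. For such a path put

$$v=\frac{-\dot\sigma}{\sigma(1-\sigma)},\qquad \Phi_{v,\rho}(n)=v\phi(n)+n^2\Big(\rho-\frac1{1-n}\Big).$$

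With $x=\sigma n$ and $w=(1-\sigma)n$, define

$$\Lambda(t,n)=-\langle\dot\sigma\phi(n)\rangle-H=\big\langle\sigma(1-\sigma)\Phi_{v,0}(n)\big\rangle+\langle w\,Bx\rangle,\tag{6}$$

$$J(\sigma)=\int\max_{n\in[0,1)^k}\Lambda(t,n)\,dt.\tag{7}$$

The maximum exists because $\Lambda\to-\infty$ when any $n_i\to1$. It is non-negative because $\Lambda(t,0)=0$. Two elementary inequalities will be used to evaluate it.

**Lemma 1.**

(i) Let $v\in\mathbb R$, $\rho>0$ and $m\in(0,1)$. If $z=1/(1-m)$ satisfies $2\rho+(v-1)z-z^2=0$, then $m$ is the unique maximiser of $\Phi_{v,\rho}$ on $[0,1)$. In particular,

$$\Phi_{v,\rho}(n)\le vA_0(1+v)\quad\text{whenever } v>0,\ \rho\le1+v.\tag{8}$$

(ii) Let $x,w$ be positive vectors and put $2\rho=(Bx)/x+(B^*w)/w$. Then $\langle cw\,B(cx)\rangle\le\langle\rho c^2xw\rangle$ for every $c\in\mathbb R^k$. For irreducible $B$, equality holds exactly when $c$ is constant.

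*Proof.* (i) With $z=1/(1-n)$ we have $\Phi_{v,\rho}'(n)=n\{2\rho+(v-1)z-z^2\}$. The quadratic has exactly one positive root, where it changes from positive to negative. If $\rho=1+v$, the root is $z=1+v$ and the maximum is $vA_0(1+v)$. This gives (8), since $\Phi_{v,\rho}$ increases with $\rho$.

(ii) The right side minus the left side equals $\frac12\sum_{i,j}f_if_j\beta_{ij}w_ix_j(c_i-c_j)^2$. ∎

The upper bound uses the standard change of measure of large deviation theory; see [4, 8]. It holds at finite $N$ because of Harris's correlation inequality ([10]; [17], theorem II.2.14): in an attractive spin system started from a deterministic state, increasing functions of the state at any given time are non-negatively correlated. The inequality extends to time-dependent rates by piecewise constant approximation.

**Lemma 2.**

(i) Let $N$ and $B\ge0$ be arbitrary, and let $\sigma$ be admissible on an interval of finite length $T$. Then from any initial state the mean extinction time is at most $Te^{NJ(\sigma)}$.

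(ii) If $\sigma$ is admissible on $\mathbb R$, then $\limsup_{N\to\infty}(\ln\tau)/N\le J(\sigma)$.

*Proof.* (i) The process is monotone in its initial state. It therefore suffices to show that, starting with everyone infected, extinction occurs by time $T$ with probability at least $e^{-NJ(\sigma)}$.

Take the interval to be $(0,T)$. First run the process for a time $\delta>0$, after which each individual is infected with probability less than 1. Choose $\epsilon$ so small that these probabilities are below $\sigma(\epsilon)$, and reset the clock to $\epsilon$.

On $[\epsilon,T-\epsilon]$, define a new law $Q$ by multiplying the infection and recovery rates in group $i$ by $e^{\theta_i(t)}$ and $e^{-\theta_i(t)}$ respectively. Here

$$e^{\theta}=\frac{1-n}{1-x}\le1,\qquad n=\frac x\sigma,$$

and $x_i(t)$ is the $Q$-probability that a given member of group $i$ is infected. This makes the forward equation a nonlinear differential equation, locally Lipschitz as long as all $n_i<1$. It gives

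$$\dot x=e^\theta K-e^{-\theta}x,$$

where $K_i$ is the $Q$-expectation of the unmodified rate at which the given individual becomes infected. Hence $\dot n_i\le C-cn_i/(1-n_i)$ on this interval, for some constants $C,c>0$. So $n$ stays away from 1, the law $Q$ is well defined, and $\theta$ is a bounded deterministic function.

Under $Q$ the process is attractive, so Harris's inequality gives $K\le(1-x)Bx$. The relative entropy $\mathcal E$ of $Q$ with respect to the original law $P$ therefore satisfies

$$\frac{\mathcal E}N=\int\big\langle\theta\dot x+K(1-e^\theta)-x(e^{-\theta}-1)\big\rangle dt\le\int\big(\langle\theta\dot x\rangle-H(x,\theta)\big)dt\le J(\sigma)+\big[\langle\Psi\rangle\big]_\epsilon^{T-\epsilon},$$

by (5) and (6). As $\epsilon\to0$ the boundary term vanishes. Also the event $E$ of extinction by time $T-\epsilon$ has $Q(E)\to1$, because $x<\sigma$. Now

$$\mathcal E\ge Q(E)\ln\frac{Q(E)}{P(E)}+Q(E^c)\ln Q(E^c).\tag{9}$$

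So extinction occurs within total time $T+\delta$ with probability at least $e^{-NJ(\sigma)}$. Let $\delta\to0$.

(ii) Given $\delta<1/2$, choose $T$ with $\sigma(-T)\ge1-\delta$ and $\sigma(T)\le\delta$. Replace the two tails of $\sigma$ by straight segments of unit duration. At time $t$ from the outer end of such a segment we have $|\dot\sigma_i|\le\delta$, $0<v_i\le2/t$ and $\langle w\,Bx\rangle\le C\delta$. By (6) and (8), $\Lambda\le\delta\ln(1+2/t)+C\delta$ there.

The new path thus has $J$ at most $J(\sigma)+O(\delta)$. Its value of $J$ is continuous in $f$, by dominated convergence. Apply (i), and let $N\to\infty$ and then $\delta\to0$. ∎

The lower bound is a Lyapunov function argument.

**Lemma 3.** For each $i$, let $\vartheta_i$ be continuous on $[0,1]$, negative on $[0,c_i)$ and zero on $[c_i,1]$, for some $c_i\in(0,1)$. Write $\vartheta(x)=(\vartheta_i(x_i))_i$. If $H(x,\vartheta(x))\le0$ for all $x\in[0,1]^k$, then

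$$\liminf_{N\to\infty}\frac{\ln\tau}N\ge-\sum_if_i\int_0^1\vartheta_i(y)\,dy.$$

It is enough to check the hypothesis for $x\le c$.

*Proof.* If $x_i\ge c_i$ then $w_i=0$, so by (3) a further increase in $x_i$ cannot increase $H$. This proves the last assertion.

Let $V(x)=-\sum_if_i\int_{x_i}^1\vartheta_i$. Fix a small $\delta>0$ and put $U=e^{(1-\delta)NV}$. The generator $\mathcal L$ of the process satisfies

$$\mathcal LU=NU\{H(x,(1-\delta)\vartheta(x))+o(1)\},$$

uniformly in $x$.

Suppose that $0<V(x)<V(0)$. Then some $i$ has $\vartheta_i(x_i)<0$ and $x_i+h_i>0$. This is clear if $x>0$, and otherwise irreducibility supplies an $i$ with $x_i=0<h_i$. So $\kappa\mapsto H(x,\kappa\vartheta(x))$ is strictly convex. It vanishes at 0 and is non-positive at 1, so it is negative at $1-\delta$. By compactness, $\mathcal LU\le0$ on $\{\delta\le V\le V(0)-\delta\}$ for large $N$.

Put $M=e^{(1-\delta)N(V(0)-\delta)}$ and $F=\max(1-U/M,0)$. Then $F(0)=0$, and $\mathcal LF\ge0$ wherever $V\ge\delta$. Where $V<\delta$, we have $F\ge1/2$ and $\mathcal LF\ge-CNe^{N\delta}/M$ for large $N$. Hence

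$$\mathcal LF\ge-(2CNe^{N\delta}/M)\,F$$

everywhere. Under the quasi-stationary distribution, the mean of $\mathcal LF$ is $-1/\tau$ times the mean of $F$, which is positive. Therefore $\tau\ge Me^{-N\delta}/(2CN)$. Let $N\to\infty$ and then $\delta\to0$. ∎

## 4 Formulae for the persistence exponent

By a *monotone extinction path* we mean a solution of (4) on $\mathbb R$, running from $(a^*,0)$ to $(0,b^*)$, with every $a_i$ non-increasing and every $b_i$ non-decreasing. Its components are analytic and non-constant, hence strictly monotone and positive. So $x_i$ decreases strictly from $x_i^*$ to 0, and $w_i$ increases strictly from 0 to $w_i^*$.

In Freidlin–Wentzell theory [4, 8] the exponent is an infimum over all paths, and a solution of the equations of motion need not attain it. Here monotonicity guarantees that it does.

**Theorem 1.** Let $B$ be irreducible with $R_0>1$. Then a monotone extinction path exists, the limit $A=\lim_{N\to\infty}(\ln\tau)/N$ exists, and

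$$A=\int_{-\infty}^\infty\langle\theta\dot x\rangle\,dt=\min_\sigma\int_{-\infty}^\infty\max_{n\in[0,1)^k}\Lambda(t,n)\,dt.\tag{10}$$

The first integral is taken along any monotone extinction path, and the minimum is over all $\sigma$ admissible on $\mathbb R$.

*Proof.* Existence is proved in appendix A.1. Fix such a path and let $S=\int\langle\theta\dot x\rangle dt$.

*Lower bound.* Define $\vartheta_i$ by $\vartheta_i(x_i(t))=\theta_i(t)$, extended continuously to 0 and by zero on $[x_i^*,1]$. To apply lemma 3, we must show that $H\le0$ when each group $i$ is evaluated at its own time $t_i$.

Let $c_{ij}=f_if_j\beta_{ij}$ and $e_i=f_ix_iw_i/(1-x_i-w_i)$. The equations of motion give $\dot x_i\,\partial H/\partial x_i+\dot\theta_i\,\partial H/\partial\theta_i=0$ for each $i$ separately. By (3), this says that

$$\dot e_i=\dot w_i\sum_jc_{ij}x_j+\dot x_i\sum_jc_{ji}w_j .$$

Both $e_i$ and $w_i$ vanish at $-\infty$. Integrating, and then integrating by parts, we obtain

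$$\begin{aligned}-H&=\sum_{i,j}c_{ij}\Big\{w_i(t_i)x_j(t_j)-\int_{-\infty}^{t_i}x_j\,dw_i-\int_{-\infty}^{t_j}w_i\,dx_j\Big\}\\&=\sum_{i,j}c_{ij}\int_{t_j}^{t_i}\big(x_j(t_j)-x_j(t)\big)\,dw_i(t).\end{aligned}$$

Each of the last integrals is non-negative, whichever of $t_i,t_j$ is larger. Lemma 3 gives $\liminf(\ln\tau)/N\ge S$.

*Upper bound.* Along the path, $\sigma=a/(a+b)$ is admissible. Put $z=1+a+b$ and $2\rho=h/x+g/w$. From (4),

$$v=\frac{\dot b}b-\frac{\dot a}a=1+z-\frac{2\rho}z,\qquad\text{that is,}\qquad 2\rho+(v-1)z-z^2=0 .$$

For any $\tilde n\in[0,1)^k$, lemma 1(ii) with $c=\tilde n/n(t)$ gives

$$\Lambda(t,\tilde n)\le\langle\sigma(1-\sigma)\Phi_{v,\rho}(\tilde n)\rangle,$$

with equality at $\tilde n=n(t)$. By lemma 1(i) the right side is greatest at $n(t)$. So $n(t)$ maximises $\Lambda(t,\cdot)$. Since $H=0$ on the path, (5) gives $J(\sigma)=S$. With lemma 2(ii), we conclude that

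$$S\le\liminf\frac{\ln\tau}N\le\limsup\frac{\ln\tau}N\le\inf J\le S.\qquad∎$$

Replacing $B$ by $B^*$ and $\sigma(t)$ by $1-\sigma(-t)$ leaves $J$ unchanged. So $A$ is invariant under transposition, in agreement with the network duality used in [5].

Formula (2) is the value of the first integral in (10) when $\mu=\mathbf 1$, and one would like a similar expression in general. The next theorem shows that there is none.

A function $y(\beta)$ is *differentially algebraic* if $P(\beta,y,y',\dots,y^{(r)})=0$ for some non-zero polynomial $P$. This class contains the rational functions, $\exp$ and $\ln$. It is closed under arithmetic operations, composition, inversion, indefinite integration and the solution of polynomial equations. In particular it contains (2). By Hölder's theorem [12], it does not contain the gamma function. Nor, therefore, does it contain the trigamma function

$$\psi'(y)=(\ln\Gamma)''(y)=\sum_{m\ge0}(y+m)^{-2}.$$

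**Theorem 2.** In the separable model let $\lambda=1+\epsilon\xi$ and $\mu=1+\epsilon\zeta$, where $\langle\xi\rangle=\langle\zeta\rangle=0$. Each $\beta_0>1$ lies in an open interval $I$ such that $A(\beta,\epsilon)$ is analytic on $I\times(-\epsilon_0,\epsilon_0)$ for some $\epsilon_0>0$. Moreover:

(i) With $\nu=1-1/\beta$,

$$A=A_0(R_0)-\epsilon^2\Big\{\frac{\nu^2}2\big(\langle\xi^2\rangle+\langle\zeta^2\rangle\big)+\big(\nu-\psi'(1+1/\nu)\big)\langle\xi\zeta\rangle\Big\}+O(\epsilon^3).\tag{11}$$

(ii) If $\langle\xi\zeta\rangle\ne0$, then for all but countably many $\epsilon\in(-\epsilon_0,\epsilon_0)$ the function $\beta\mapsto A(\beta,\epsilon)$ is not differentially algebraic on any subinterval of $I$.

*Proof.* (i) Put $d=\beta-1$. At $\epsilon=0$ all groups follow the path

$$a=h=\frac d{1+e^{dt}},\qquad b=g=d-a,\qquad q:=ab=\dot b=-\dot a,\tag{12}$$

on which $x=a/\beta$ and $w=b/\beta$. Appendix A.2 shows that this extends to an analytic family of monotone extinction paths, that $A$ is analytic, and that we may differentiate under the integral sign.

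The integral $\int(\langle\theta\dot x\rangle-H)\,dt$ is stationary at solutions of the equations of motion. The boundary terms vanish, since $\theta(-\infty)=0$ and $x(\infty)=0$ for every $\epsilon$. Hence

$$\frac{\partial A}{\partial\epsilon}=-\int\frac{\partial H}{\partial\epsilon}\,dt=\beta\int\big(\langle\xi x\rangle\langle\mu w\rangle+\langle\lambda x\rangle\langle\zeta w\rangle\big)\,dt.$$

This vanishes at $\epsilon=0$. Let a hat denote the mean-zero part of the $\epsilon$-derivative of a vector at $\epsilon=0$. Then

$$\frac{\partial^2A}{\partial\epsilon^2}\Big|_{\epsilon=0}=\int b\,\langle\xi\hat x\rangle\,dt+\int a\,\langle\zeta\hat w\rangle\,dt.\tag{13}$$

Since $\hat h=a\zeta$ and $\hat g=b\xi$, linearising (4) gives

$$\frac{d\hat a}{dt}=-\beta\hat a+a(1+a)\zeta-q\xi,\qquad-\frac{d\hat b}{dt}=-\beta\hat b+b(1+b)\xi-q\zeta.$$

The unique bounded solutions are $\hat a=a\zeta-u_-\xi$ and $\hat b=b\xi-u_+\zeta$, where $u_\pm(t)=\int_0^\infty e^{-\beta s}q(t\pm s)\,ds$. Therefore

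$$\beta^2\hat x=(1+b)\hat a-a\hat b=a(1+b+u_+)\zeta-\big((1+b)u_-+q\big)\xi .$$

We have $\int q\,dt=d$ and $\int bq\,dt=d^2/2$. Since $b(1+b)=\beta b-\dot b$ and $\dot u_-+\beta u_-=q$, integration by parts also gives $\int b(1+b)u_-\,dt=d^2/2$.

For the remaining integral, let

$$K(s)=\int b(t)a(t+s)\,dt=\frac{d^2s}{e^{ds}-1}.$$

Then $K''(s)=\int q(t)q(t+s)\,dt$, $K(0)=d$ and $K'(0)=-d^2/2$. Thus

$$\int qu_+\,dt=\int_0^\infty e^{-\beta s}K''(s)\,ds=\frac{d^2}2-\beta d+\beta^2\sum_{m\ge1}\frac{d^2}{(\beta+md)^2}.$$

As $d+d^2=\beta d$ and $d/\beta=\nu$, the first integral in (13) equals $\psi'(1+1/\nu)\langle\xi\zeta\rangle-\nu^2\langle\xi^2\rangle$. The second is the same with $\xi$ and $\zeta$ exchanged. Hence

$$A=A_0(\beta)+\epsilon^2\Big\{\psi'(1+1/\nu)\langle\xi\zeta\rangle-\frac{\nu^2}2\big(\langle\xi^2\rangle+\langle\zeta^2\rangle\big)\Big\}+O(\epsilon^3).\tag{14}$$

Finally, $R_0=\beta(1+\epsilon^2\langle\xi\zeta\rangle)$ and $\beta A_0'(\beta)=\nu$, which gives (11).

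(ii) Suppose that $A(\cdot,\epsilon)$ is differentially algebraic for uncountably many $\epsilon$. There are only countably many finite sets of monomials in $\beta,A,\partial_\beta A,\dots$. So one such set is linearly dependent over $\mathbb R$ for uncountably many $\epsilon$. Its Wronskian with respect to $\beta$ is analytic in $(\beta,\epsilon)$, and therefore vanishes identically.

Regard $A$ as a formal Laurent series in $\epsilon$ whose coefficients are meromorphic functions on $I$. Such series form a differential field under $\partial_\beta$, with field of constants $\mathbb R((\epsilon))$. We use two standard facts [13]. Elements with zero Wronskian are linearly dependent over the constants, and the elements that are differentially algebraic over a differential subfield form a field.

It follows that $A$, and hence $Y=(A-A_0(\beta))/\epsilon^2$, satisfies a non-trivial polynomial differential equation with coefficients in $\mathbb R((\epsilon))[\beta]$. Multiply the equation for $Y$ by a power of $\epsilon$, so that its coefficients contain no negative powers and do not all vanish at $\epsilon=0$. Setting $\epsilon=0$ shows that the expression in braces in (14) is differentially algebraic. Since $\langle\xi\zeta\rangle\ne0$, so is $\psi'(2+1/(\beta-1))$. This contradicts Hölder's theorem. ∎

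For $\lambda=\mu$, the coefficient of the variance in (11) is $\nu^2+\nu-\psi'(1+1/\nu)$. The approximation to this coefficient obtained in [11], and used in [15] to fix the covariance term, is

$$\frac{(R_0-1)(1-12R_0+3R_0^2)+8R_0^2\ln R_0}{4R_0^3}.$$

At $R_0=2$ the exact value is $0.355$ and the approximation gives $0.349$. As $R_0\to\infty$ the exact value tends to $3-\pi^2/6\approx1.355$, whereas the approximation tends to $3/4$.

## 5 The effect of heterogeneity

Although $A$ has no elementary formula, it can be compared sharply between populations.

**Theorem 3.** Let $B$ be irreducible with $R_0>1$.

(i) $A\le A_0(R_0)$, with equality if and only if $B\mathbf 1=B^*\mathbf 1=R_0\mathbf 1$. In the separable model, equality holds only for $\lambda=\mu=\mathbf 1$.

(ii) If $x^*=w^*$, and in particular if $\beta_{ij}=\beta_{ji}$ for all $i,j$, then $A\ge\langle-\ln(1-x^*)-x^*\rangle$.

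(iii) In the separable model, merge two groups of equal susceptibility, and give the merged group their size-weighted mean infectivity. Then $R_0$ is unchanged and $A$ does not decrease. The same holds with infectivity and susceptibility exchanged.

*Proof.* We begin with (ii). In lemma 3 take $c=x^*$ and $e^{\vartheta_i(x_i)}=(1-x_i^*)/(1-x_i)$ for $x_i\le x_i^*$, so that $w=x^*-x$. Write $x=x^*y$. The matrix $\pi_{ij}=f_if_j\beta_{ij}x_i^*x_j^*$ has $i$th row sum and $i$th column sum both equal to $f_i(x_i^*)^2/(1-x_i^*)$. Hence (3) gives

$$H=-\frac12\sum_{i,j}\pi_{ij}(y_i-y_j)^2\le0.$$

Since $-\int_0^1\vartheta_i=\phi(x_i^*)$, part (ii) follows.

(i) Let $R>1$, and let $r,l$ be positive vectors with $Br\le Rr$ and $B^*l\le Rl$. Let the scalar $u(t)$ increase from $-\infty$ to $\infty$ with $\dot u\ge R-1$, and take

$$\sigma_i(t)=\frac{r_i}{r_i+l_ie^{u(t)}}.\tag{15}$$

Then $v_i=\dot u$ for every $i$. Apply lemma 1(ii) to the vectors $r$ and $e^ul$, with $c=n/(r+le^u)$, and then apply (8). This gives

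$$\Lambda(t,n)\le\big\langle\sigma(1-\sigma)\Phi_{\dot u,R}(n)\big\rangle\le A_0(1+\dot u)\,\langle-\dot\sigma\rangle.\tag{16}$$

Now choose $R=R_0$, let $r,l$ be the Perron eigenvectors of $B,B^*$, and let $\dot u=R_0-1$. Integrating (16) yields $A\le J(\sigma)\le A_0(R_0)$.

Suppose that $A=A_0(R_0)$. Then for almost every $t$, both inequalities in (16) are equalities at the maximising $n$. By lemma 1, $n=(1-1/R_0)\mathbf 1$ and $c$ is constant. So $r_i+l_ie^u$ is independent of $i$ for more than one value of $u$, and $r$ and $l$ are constant vectors.

Conversely, if $B\mathbf 1=B^*\mathbf 1=R_0\mathbf 1$, then $x^*=w^*=(1-1/R_0)\mathbf 1$, and (ii) gives equality. In the separable model, $B\mathbf 1=\beta\mu$ and $B^*\mathbf 1=\beta\lambda$.

(iii) Merging groups 1 and 2 in this way does not alter $\langle\lambda\mu\rangle$. Take the functions $\vartheta_i$ from the proof of theorem 1, and assign $(f_1\vartheta_1+f_2\vartheta_2)/(f_1+f_2)$ to the merged group. When $x_1=x_2$, the forces of infection in the two models agree, and $h_1=h_2$. By convexity of $H$ in $\theta$, the hypothesis of lemma 3 holds for the merged model. The resulting lower bound is the original $A$. The last assertion follows by transposition. ∎

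Suppose that infectivity and susceptibility are independent across the population. By Strassen's theorem [19], two distributions are in convex order exactly when one is a conditional expectation of the other under some coupling. Part (iii) therefore shows that increasing either distribution in convex order cannot increase $A$. Theorem 2 of [5] is the case in which the other distribution is degenerate.

The estimate (16) does not involve the number of groups, and lemma 2(i) holds for every $N$. We may therefore treat each individual as a group.

**Theorem 4.** Consider the SIS model with recovery rate 1 on any weighted directed network of $N$ individuals. Suppose that the matrix of transmission rates has spectral radius at most $R$, where $R>1$. Then from any initial state the mean time to extinction is at most

$$\frac{2e\,m\,(1+\ln 2N)}{R-1}\,\exp\Big\{N\Big(\ln R-1+\frac1R\Big)\Big\},\tag{17}$$

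where $m=N$ in general and $m=1$ if the rates are symmetric.

*Proof.* By continuity in $R$, we may assume that the spectral radius is less than $R$. Then $r=(R-B)^{-1}\mathbf 1$ and $l=(R-B^*)^{-1}\mathbf 1$ are positive, with $Br\le Rr$ and $B^*l\le Rl$. The numbers $u_i=\ln(r_i/l_i)$ take at most $m$ distinct values.

Put $L=\ln 2N$ and $\Delta(u)=\min_i(|u-u_i|-L)_+$. Use the path (15) with $\dot u=(R-1)e^{\Delta(u)}$. Its duration is

$$T=\frac1{R-1}\int_{-\infty}^\infty e^{-\Delta(u)}\,du\le\frac{2m(L+1)}{R-1}.$$

We have $A_0(1+\dot u)\le A_0(R)+\ln\{(1+\dot u)/R\}\le A_0(R)+\Delta(u)$, and $|d\sigma_i/du|\le e^{-|u-u_i|}$. So (16) gives

$$J(\sigma)\le A_0(R)+\int_{-\infty}^\infty e^{-|y|}(|y|-L)_+\,dy=A_0(R)+\frac1N.$$

Lemma 2(i) completes the proof. ∎

The complete graph attains the exponent in (17) for every $R>1$, by [1], so the exponent cannot be improved.

When the spectral radius is bounded below 1 by a fixed margin, extinction is known to take logarithmic time [9]. For a general undirected graph with edge set $E$ and transmission rate $\kappa$, the elementary bound is $\exp(N+2\kappa|E|)$ ([18], lemma 2.1); see [14] for exponential bounds on certain graphs with superlinearly many edges. On a $D$-regular graph with $\kappa D>1$, theorem 4 replaces the exponent $1+\kappa D$ by $\ln(\kappa D)-1+1/(\kappa D)$.

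## 6 Erlang infectious periods

Suppose now that each infective passes through $s$ stages, leaving each at rate $s$. With heterogeneous susceptibility alone, the exponent found in [5] does not depend on $s$. The same was conjectured there for heterogeneous infectivity alone. We show that the conjecture fails for every $s\ge2$ and every non-constant $\lambda$.

**Theorem 5.** In the separable model fix $s\ge2$, $\mu=\mathbf 1$ and $\lambda\neq\mathbf 1$, so that $R_0=\beta$. Let $A_{\exp}$ denote the right side of (2). As $\beta\to\infty$,

$$\limsup_{N\to\infty}\frac{\ln\tau}N\le A_{\exp}-\frac{\langle\ln\lambda-1+1/\lambda\rangle+o(1)}\beta .$$

Since $\langle\ln\lambda-1+1/\lambda\rangle>0$, formula (2) is false for all sufficiently large $\beta$.

*Proof.* We bound from below the probability of extinction by time $2N^2$, uniformly over initial states. By compactness it suffices to consider sequences of initial states whose proportions converge.

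If the limit is zero, then with probability $e^{-o(N)}$ every infective recovers within unit time without making a contact. Otherwise we steer the process to extinction in three phases. In the first two we use the law of large numbers for density-dependent processes on bounded time intervals ([7], theorem 11.2.1). Put $\nu=1-1/\beta$.

*Phase 1: relaxation.* In the deterministic limit, let $u_j$ be the proportion in stage $j$, averaged over the groups with weights $f_i\lambda_i$. Put

$$Y=\sum_ju_j,\qquad F_j=su_j\quad(1\le j\le s),\qquad F_0=F_{s+1}=\beta Y(1-Y).$$

Then $\dot u_j=F_{j-1}-F_j$, which is the homogeneous model. Its potential, given in [5], is

$$V(u)=\sum_ju_j\ln(su_j)+(1-Y)\ln(1-Y)-Y\ln(\beta Y)+Y,$$

and satisfies $\partial V/\partial u_j=\ln(F_j/F_0)$. For $t>0$ all the $F_j$ are positive, and

$$\dot V=\sum_{j=0}^sF_j\ln\frac{F_{j+1}}{F_j}\le-\sum_{j=0}^s\big(\sqrt{F_{j+1}}-\sqrt{F_j}\big)^2 .$$

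As $V$ is bounded, $u$ converges to an equilibrium, either 0 or $u^*=(\nu/s)\mathbf 1$. The first is impossible, because $\sum_j(s+1-j)u_j/s$ has derivative $F_0-Y$, which is positive near 0. So the force of infection tends to $\beta\nu$, and the stage proportions in every group tend to $u^*$.

*Phase 2: ageing.* Put $\ell=\ln\beta$ and $\bar t=\ell/\beta$. For $0\le j<s$ let $\pi_j=(s\bar t)^j/(j!\,Z)$, with $Z$ chosen so that $\sum_j\pi_j=1$. Define $u^\circ$ by $u^\circ_{s-j}=\nu\pi_j$.

Reversing both time and the order of the stages turns the homogeneous equations into $\dot u_j=F_j-F_{j+1}$. By phase 1, the latter system has a solution on $(-\infty,0]$ running from $u^*$ to $u^\circ$.

In every group, multiply the infection rate by $F_1/F_0$ and the rate of leaving stage $j$ by $F_{j+1}/F_j$, evaluated along this solution. In the deterministic limit all groups then follow the solution. The relative entropy per individual accumulates at rate

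$$\sum_{j=0}^sF_{j+1}\ln(F_{j+1}/F_j)=\dot V.$$

The remote past of the solution can be replaced by a straight segment from $u^*$ of unit duration. Its cost is arbitrarily small, because all the $F_j$ are positive at $u^*$. By (9), for any $\delta>0$, all groups come within $\delta$ of $u^\circ$ in bounded time with probability at least $e^{-N(S_1+\delta)}$ for large $N$, where

$$S_1=V(u^\circ)-V(u^*)=\nu\sum_j\pi_j\ln(s\pi_j).$$

*Phase 3: no further infection.* An infective in stage $s-j$ has residual infectious period with density $d_j(t)=se^{-st}(st)^j/j!$. Given all the residual periods, the probability of no further infection is

$$\exp\Big\{-\frac\beta N\int_0^\infty(\text{total infectivity})\times(\text{number susceptible})\,dt\Big\}.$$

We bound its mean from below by Jensen's inequality, using a trial law for the residual periods. Define

$$y(\omega)=\nu\langle e^{-\lambda\omega}\rangle,\qquad t(\omega)=\int_0^\omega\frac{d\omega'}{\beta(1-y(\omega'))}.$$

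Under the trial law the periods are independent, and that of a group $i$ infective is $t(\omega)$, with $\omega$ exponential of rate $\lambda_i$. Its density at $t(\omega)$ is $p_i=\lambda_ie^{-\lambda_i\omega}\beta(1-y(\omega))$.

Jensen's inequality bounds minus the log-probability by the trial mean of the exponent plus the relative entropy. Divided by $N$, these terms depend continuously on the starting proportions, up to $O(1/N)$. At $u^\circ$ the first is

$$\int_0^\infty\beta\nu\langle\lambda e^{-\lambda\omega}\rangle(1-y)\,dt(\omega)=\nu.$$

The second is $\nu\sum_if_i\,E_i\big[\ln p_i-\sum_j\pi_j\ln d_j\big]$, in which

$$\nu\sum_if_iE_i[\ln p_i]=\nu\langle\ln\lambda\rangle-\nu+\int_0^\nu\ln(\beta(1-y))\,dy=\nu\langle\ln\lambda\rangle-\nu+A_0(\beta).$$

The probability that some residual period exceeds $N^2$ is superexponentially small. Adding the costs of phases 2 and 3, and writing $\bar\jmath=\sum_jj\pi_j$, we obtain

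$$\limsup_{N\to\infty}\frac{\ln\tau}N\le A_0(\beta)+\nu\langle\ln\lambda\rangle+\nu\,E\big[st-\ln Z-\bar\jmath\ln(t/\bar t)\big].\tag{18}$$

Here $t=t(\omega)$, and $\omega$ has density $\langle\lambda e^{-\lambda\omega}\rangle$.

*The last term of (18) is $o(1/\beta)$.* Because $s\ge2$, both $\ln Z$ and $\bar\jmath$ equal $s\bar t+O(\bar t^2)$. Also $\omega/\beta\le t\le\omega$, so $E|\ln(t/\bar t)|=O(\ell)$. With $\chi=t/\bar t$, the expectation in (18) is therefore

$$\frac s\beta\,E[\ell(\chi-1-\ln\chi)]+O(\ell^3/\beta^2).$$

Write $1-y=1/\beta+\nu\,\Theta(\omega)$, where $\Theta(\omega)=1-\langle e^{-\lambda\omega}\rangle$. Then $0\le\omega-\Theta\le C\omega\Theta$. Comparing $\Theta$ with $\omega$ in the definition of $t$ gives, for $\beta\ge2$,

$$0\le\beta t-\nu^{-1}\ln(1+(\beta-1)\omega)\le C\omega.$$

Hence $|\beta t-\ell|\le C(1+\omega+|\ln\omega|)$. We now split according to the size of $\chi$.

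* Where $\chi\ge1/2$, we have $\ell(\chi-1-\ln\chi)\le(\beta t-\ell)^2/\ell$. This has mean $O(1/\ell)$.
* Where $\chi<1/2$, we have $\omega\le2/\sqrt\beta$ and $\ell(\chi-1-\ln\chi)\le\ell\ln(\ell/\omega)$. This contributes $O(\ell^2/\sqrt\beta)$.

The right side of (18) is thus

$$\ln\beta-1+\langle\ln\lambda\rangle+\frac{1-\langle\ln\lambda\rangle+o(1)}\beta.$$

On the other hand, taking $D=\beta$ in (2) gives

$$A_{\exp}\ge\ln\beta-1+\langle\ln\lambda\rangle+\frac{\langle1/\lambda\rangle}\beta+O(\beta^{-2}).$$

Subtracting completes the proof. ∎

The theorem concerns large $R_0$, so it does not conflict with the simulations in [5], which used $R_0=1.2$.

## 7 Discussion and open questions

With exponential infectious periods, theorem 1 determines the persistence exponent for every irreducible mixing pattern. It also justifies the numerical computation of $A$ from the equations of motion, provided the computed path is monotone in $(a,b)$. Theorem 2 explains why formula (2) has no elementary extension. It does not exclude formulae involving definite integrals or infinite series, which can produce the trigamma function.

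Theorems 3 and 4 show that, to exponential order, the homogeneous model gives the longest persistence among all contact structures with a given spectral radius. We have not determined the prefactor of $\tau$ under general mixing. For undirected networks, the bound (17) exceeds the persistence time of the complete graph by a factor of order $\sqrt N\ln N$. We do not know whether the complete graph maximises $\tau$ exactly, for each $N$ and each spectral radius.

For Erlang infectious periods with heterogeneous infectivity, theorem 5 gives only an upper bound. The exact exponent remains unknown.

## A Appendix

### A.1 Existence of a monotone extinction path

As in the usual construction of monotone travelling waves, we solve a problem on a finite interval and pass to the limit. The constants $C,c>0$ below do not depend on $T$, and $|\cdot|$ is the sum norm.

*A finite interval.* Let $\mathcal K$ be the closed convex set of continuous $(a,b)$ on $[0,T]$ with $0\le a\le a^*$, $0\le b\le b^*$, $a$ non-increasing and $b$ non-decreasing. For such a pair, $h$ is non-increasing with $0\le h\le a^*$, and $g$ is non-decreasing with $0\le g\le b^*$.

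Holding $h$ and $g$ fixed, solve the scalar equations (4) for $(\tilde a,\tilde b)$, with $\tilde a(0)=a^*$ and $\tilde b(T)=b^*$. The interval $[0,a_i^*]$ is invariant for $\tilde a_i$. The right side of its equation is non-increasing in $t$, so comparison with time shifts shows that $\tilde a_i$ is non-increasing. The same argument applies to $\tilde b$ in reversed time.

This defines a continuous map of $\mathcal K$ into a uniformly Lipschitz subset of $\mathcal K$. By Schauder's theorem it has a fixed point. The fixed point solves (4), and is positive because $\dot a\ge-Ca$ and $\dot b\le Cb$.

*Estimates.* Monotonicity and (4) give

$$h\le(1+g)a,\qquad g\le(1+h)b.$$

By irreducibility, $a_j\le Ca_i$ and $b_j\le Cb_i$ for all $i,j$. The first inequality also reads $Bx\le(1+g)(1+a+b)x$, with $x>0$. So $R_0\le\max_i(1+g_i)(1+a_i+b_i)$, and hence $|a|+|b|\ge c$ at all times.

The Hamiltonian is constant along the solution. By (3) and (4),

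$$H=-\Big\langle\frac{w(\dot a+ga)}{1+a}\Big\rangle\le-\langle\dot a\rangle,\tag{19}$$

and integration gives $H\le C/T$. At $t=0$, however, $H=\langle w\,B(x^*-x)\rangle\ge c|b(0)|^2$. Similarly $H\ge c|a(T)|^2$. Therefore $b(0)\to0$ and $a(T)\to0$ as $T\to\infty$.

*The limit.* For large $T$ there is a time $t_T$ at which $|a|=|b|\ge c/2$. Since $\dot b\le Cb$ and $\dot a\ge-Ca$, both $t_T$ and $T-t_T$ tend to infinity. Shift $t_T$ to the origin and take a locally uniformly convergent subsequence. The limit is a monotone solution on $\mathbb R$ with $H=0$, and it converges to equilibria as $t\to\pm\infty$.

At $-\infty$ we have $a>0$, so the equality in (19) gives $wg=0$. As the components of $b$ are comparable, this forces $b=0$. Then $h=a$, so $a=a^*$. In the same way the limit at $+\infty$ is $(0,b^*)$. ∎

### A.2 Analytic dependence near the homogeneous model

At $\epsilon=0$, the linearisation of (4) along (12) splits into two parts. On mean-zero vectors it is

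$$\frac{d}{dt}\delta a=-\beta\,\delta a,\qquad\frac d{dt}\delta b=\beta\,\delta b,$$

which has no non-zero bounded solution. On constant vectors it is the linearisation of the planar system with $k=1$. In that system $(d,0)$ and $(0,d)$ are saddles, with eigenvalues $\pm d$.

Both equilibria are therefore hyperbolic. The unstable manifold of $(a^*,0)$ and the stable manifold of $(0,b^*)$ have dimension $k$. They lie in the hypersurface $H=0$ and depend analytically on $(\beta,\epsilon)$.

At $\epsilon=0$, a vector tangent to both manifolds generates a bounded solution of the linearised equations. It thus belongs to the planar part, and since it is tangent to $H=0$ it points along the orbit. So the two manifolds meet transversally within the $(2k-1)$-dimensional hypersurface.

The implicit function theorem now gives a connecting orbit depending analytically on $(\beta,\epsilon)$ near $(\beta_0,0)$. By the analytic stable manifold theorem, this family extends to nearby complex parameters, with uniform exponential convergence as $t\to\pm\infty$. Hence its derivatives with respect to the parameters are bounded in $t$, and its action is analytic and may be differentiated under the integral sign.

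It remains to check that these orbits are monotone. At $\epsilon=0$ the velocity is a positive multiple of $(-\mathbf 1,\mathbf 1)$. So $\dot a<0<\dot b$ persists on any compact time interval.

At $(a^*,0)$, for $\epsilon=0$, this direction belongs to the simple eigenvalue $d$, while the other unstable eigenvalues equal $\beta>d$. A narrow cone about it, in the tangent spaces of the local unstable manifold, is therefore invariant under the backward flow, uniformly for nearby parameters. The signs of $\dot a$ and $\dot b$ thus persist as $t\to-\infty$. The same argument applies as $t\to+\infty$.

The orbits are therefore monotone extinction paths, and by theorem 1 their action is $A(\beta,\epsilon)$. ∎

## References

[1] H. Andersson and B. Djehiche. A threshold limit theorem for the stochastic logistic epidemic. *J. Appl. Probab.* 35 (1998).

[2] F. Ball, T. Britton and P. Neal. On expected durations of birth-death processes, with applications to branching processes and SIS epidemics. *J. Appl. Probab.* 53 (2016).

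[3] F. Ball and D. Clancy. Asymptotic persistence time formulae for multitype birth-death processes. *J. Appl. Probab.* 60 (2023).

[4] T. Britton and E. Pardoux. Stochastic epidemics in a homogeneous community. arXiv:1808.05350.

[5] D. Clancy. Persistence time of SIS infections in heterogeneous populations and networks. *J. Math. Biol.* 77 (2018). arXiv:1707.03212.

[6] D. Clancy. Precise estimates of persistence time for SIS infections in heterogeneous populations. *Bull. Math. Biol.* 80 (2018).

[7] S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence.* Wiley, 1986.

[8] M. I. Freidlin and A. D. Wentzell. *Random Perturbations of Dynamical Systems.* Springer, 3rd edition, 2012.

[9] A. Ganesh, L. Massoulié and D. Towsley. The effect of network topology on the spread of epidemics. *Proc. IEEE INFOCOM* (2005).

[10] T. E. Harris. A correlation inequality for Markov processes in partially ordered state spaces. *Ann. Probab.* 5 (1977).

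[11] J. Hindes and M. Assaf. Degree dispersion increases the rate of rare events in population networks. *Phys. Rev. Lett.* 123 (2019). arXiv:1901.03158.

[12] O. Hölder. Über die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu genügen. *Math. Ann.* 28 (1887).

[13] E. R. Kolchin. *Differential Algebra and Algebraic Groups.* Academic Press, 1973.

[14] J. Komjáthy, M. Seiler and D. Valesin. How communities help epidemics persist. arXiv:2611.27843.

[15] E. Korngut, J. Hindes and M. Assaf. SIS model of disease extinction on heterogeneous directed population networks. *Phys. Rev. E* 106 (2022). arXiv:2211.02917.

[16] A. Lajmanovich and J. A. Yorke. A deterministic model for gonorrhea in a nonhomogeneous population. *Math. Biosci.* 28 (1976).

[17] T. M. Liggett. *Interacting Particle Systems.* Springer, 1985.

[18] B. Schapira and D. Valesin. Exponential rate for the contact process extinction time. arXiv:1806.04491.

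[19] V. Strassen. The existence of probability measures with given marginals. *Ann. Math. Statist.* 36 (1965).
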